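# A short proof that the induced saturation number of $\mathcal V_3$ is linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownlie and Jaffe proved that every $\mathcal V_3$-saturated family of subsets of $[n]$ has at least $n/2$ members. We give a half-page proof from the definitions. It works unchanged for every fork $\mathcal V_k$ and gives the bound $n/(k-1)+1$. A further short argument raises the bound for $\mathcal V_3$ to $n+1$.

## 1. Introduction

For $k\ge2$, a *copy of $\mathcal V_k$* consists of $k$ pairwise incomparable sets, called the *tops*, and one set contained in all of them, called the *bottom*. A family $\mathcal F$ of subsets of $[n]$ is *$\mathcal V_k$-saturated* if it contains no copy of $\mathcal V_k$, but adding any other subset of $[n]$ creates one. The least size of such a family is the *induced saturation number* $\mathrm{sat}^*(n,\mathcal V_k)$.

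### Previous results

Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan [2] proved that $\mathrm{sat}^*(n,\mathcal V_2)=n+1$ and that $\mathrm{sat}^*(n,\mathcal V_3)\ge\log_2 n$. Freschi, Piga, Sharifzadeh and Treglown [3] improved the latter to a bound of order $\sqrt n$. Brownlie and Jaffe [1] obtained the first linear bound,
$$\mathrm{sat}^*(n,\mathcal V_3)\ge n/2,$$
and noted the upper bound $2n$.

Later, building on their work on the diamond, Ivan and Jaffe [4] proved that every complete multipartite poset other than a chain has linear saturation number. This includes every $\mathcal V_k$; see [5] for a recent account of the known cases. Keszegh, Lemons, Martin, Pálvölgyi and Patkós [6] conjecture that every unbounded induced saturation number is at least $n+1$.

### What is new

The main contribution is the short proof of the following theorem. Its case $k=3$ contains the theorem of [1], and its case $k=2$ is the sharp lower bound of [2].

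**Theorem 1.** *For all $k\ge2$ and $n\ge1$,*
$$\mathrm{sat}^*(n,\mathcal V_k)\ \ge\ \frac{n}{k-1}+1 .$$

As in [1], we split the ground set at a minimal member $S$ of the family. The points of $S$ are treated as they are there. For each point $i\notin S$ we look for members $Y,Z$ with $Z\setminus Y=\{i\}$, a device used in both [1] and [3].

Brownlie and Jaffe arrange for the sets $Y$ to form a chain, which forces the sets $Z$ to be distinct. Building that chain takes up most of their proof. It requires a case analysis leading to a five-set configuration, an exchange argument for that configuration, and two nested extremal choices.

Our observation is that no chain is needed. For each $i$ separately, we take $Y$ to be any maximal member that contains $S$ and omits $i$. Saturation then supplies $Z$ directly. The same $Z$ cannot occur $k$ times, because the corresponding sets $Y$ would be the tops of a copy of $\mathcal V_k$ with bottom $S$.

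Linearity for general $k$ is already known from [4], and we do not claim to improve its constant for large $k$. For $k=3$ we also prove the bound conjectured in [6], which to our knowledge is new.

**Theorem 2.** *For all $n\ge1$, $\ \mathrm{sat}^*(n,\mathcal V_3)\ge n+1$.*

Section 2 alone is a complete proof of the theorem of Brownlie and Jaffe. Neither of our proofs uses any outside result.

## 2. Proof of Theorem 1

Let $\mathcal F$ be $\mathcal V_k$-saturated, and call its sets *members*. Since $\mathcal F$ contains no copy of $\mathcal V_k$,

$$\text{no member is contained in $k$ pairwise incomparable members.}\tag{1}$$

Fix an inclusion-minimal member $S$.

**Step 1.** *For each $i\in[n]$, choose $M_i$ inclusion-maximal among the members that contain $S\setminus\{i\}$ and omit $i$.*

Such members exist. If $i\notin S$, then $S$ is one. If $i\in S$, then adding $S\setminus\{i\}$ to $\mathcal F$ creates a copy of $\mathcal V_k$, whose bottom is $S\setminus\{i\}$ by the minimality of $S$. By (1), some top does not contain $S$, and so omits $i$.

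By maximality,

$$\text{every member properly containing $M_i$ contains $i$, and hence contains $S$.}\tag{2}$$

**Step 2.** *For each $i\notin S$ there is a member $Z_i$ such that $Z_i\setminus M_i=\{i\}$ and $Z_i\ne M_j$ for all $j\in S$.*

Put $W=M_i\cup\{i\}$. If $W$ is a member, take $Z_i=W$; it contains $S$, whereas $M_j$ does not for $j\in S$.

Otherwise, adding $W$ creates a copy of $\mathcal V_k$. By (1) applied to $M_i\subset W$, the set $W$ is not the bottom. Let $Z_i$ be the bottom, and let $W,B_1,\dots,B_{k-1}$ be the tops. Each $B_t$ is incomparable to $W$. It is therefore not contained in $M_i$, and by (2) it does not properly contain $M_i$. So $M_i,B_1,\dots,B_{k-1}$ are pairwise incomparable, and by (1) neither $Z_i$ nor $S$ is contained in all of them.

For $Z_i$, this means that $Z_i\not\subseteq M_i$, so $Z_i\setminus M_i=\{i\}$. For $S$, it means that some $B_t$ does not contain $S$. Since $B_t\supsetneq Z_i$, (2) shows that $Z_i$ is not any $M_j$.

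**Step 3.** *Counting.*

Suppose that $Z_i=Z_j$ for distinct $i,j\notin S$. Then $i\in M_j\setminus M_i$ and $j\in M_i\setminus M_j$, so $M_i$ and $M_j$ are incomparable members containing $S$. Hence, by (1), each set occurs as $Z_i$ for at most $k-1$ values of $i$.

The set $S$ and the sets $M_j$ with $j\in S$ are distinct, because $S\setminus M_j=\{j\}$. None of them is a $Z_i$, by Step 2 and because $i\in Z_i\setminus S$. Therefore
$$|\mathcal F|\ \ge\ 1+|S|+\frac{n-|S|}{k-1}\ \ge\ 1+\frac{n}{k-1}.\qquad\blacksquare$$

## 3. Proof of Theorem 2

To gain the factor of two we return to the descending chain of [1], but we build it by a simple greedy rule.

Let $\mathcal F$ be $\mathcal V_3$-saturated. The set $[n]$ can be neither a top nor a bottom, so it is a member. For a member $Y$, let $u(Y)$ be the number of members properly containing $Y$. Construct a chain
$$[n]=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_r=S$$
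by choosing $X_t$ to minimise $u$ among the members properly contained in $X_{t-1}$. Stop on reaching a minimal member $S$. For this $S$, choose the sets $M_j$ as in Step 1, so that (1) and (2) hold with $k=3$.

For $i\notin S$, let $Y_i$ be the first set of the chain that omits $i$.

**Claim.** *For each $i\notin S$ there is a member $Z_i$ such that $Z_i\setminus Y_i=\{i\}$ and $Z_i\neq M_j$ for all $j\in S$.*

*Proof.* Write $Y=Y_i$, let $X$ be the preceding set of the chain, and put $W=Y\cup\{i\}$. Thus $S\subseteq Y\subsetneq W\subseteq X$. If $W$ is a member, take $Z_i=W$.

Otherwise, adding $W$ creates a copy of $\mathcal V_3$, and $W$ is a top by (1) applied to $Y$. Let $Z_i$ be the bottom and let $B,C$ be the other tops. Choose the copy so that $|B|+|C|$ is as large as possible. Since $B$ and $C$ are incomparable to $W$, neither is contained in $Y$ and neither contains $X$.

We show that no member is contained in $Y\cap B\cap C$. Suppose that $A$ is such a member. By (1), $Y$ is comparable to $B$ or $C$, so we may assume that $Y\subsetneq C$. In particular, $u(C)<u(Y)$.

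Let $D$ be any member properly containing $B$. Then $D$ is comparable to $W$ or $C$, since otherwise it could replace $B$ in the copy. It is contained in neither, because $B$ is contained in neither. So $D$ contains $W$ or $C$, and in both cases $D\supsetneq Y$. Thus every member counted by $u(B)$ is also counted by $u(Y)$. The member $C$ is counted only by $u(Y)$, so $u(B)<u(Y)$.

By the choice of $Y$, it follows that neither $B$ nor $C$ is properly contained in $X$. Hence $X,B,C$ are pairwise incomparable members containing $A$, contrary to (1).

So neither $Z_i$ nor $S$ is contained in $Y\cap B\cap C$. For $Z_i$, this gives $Z_i\setminus Y=\{i\}$. For $S$, it shows that $B$ or $C$ fails to contain $S$. Both properly contain $Z_i$, so by (2) $Z_i$ is not any $M_j$. $\square$

The sets $Z_i$ are distinct. Indeed, if $i\ne j$, we may assume that $Y_i\subseteq Y_j$. Then $j\in Z_j$, while $j\notin Y_i\cup\{i\}\supseteq Z_i$.

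As in Step 3, the set $S$ and the sets $M_j$ with $j\in S$ are $1+|S|$ further members. Therefore
$$|\mathcal F|\ \ge\ (n-|S|)+1+|S|\ =\ n+1.\qquad\blacksquare$$

By taking complements, Theorems 1 and 2 also hold for the dual posets $\Lambda_k$ and $\Lambda_3$, respectively.
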